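\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{ax}[2]{\par\medskip\noindent\textbf{#1}---\textsc{#2}.}{\par\medskip}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\s}{\succcurlyeq}
\newcommand{\im}{\Rightarrow}
\newcommand{\cim}{\Rrightarrow}
\newcommand{\rep}{\langle\pi,\mu\rangle}
\newcommand{\A}{\mathfrak A}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{Hypothetical Expected Utility on Arbitrary State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

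\begin{document}
\maketitle

\begin{abstract}
A hypothetical expected utility (HEU) maximizer values a bet by the probability of her interpretation of the winning event. Piermont (2021) characterized this model on finite state spaces, under a faithfulness condition linking the interpretation to the prior. This paper proves a representation and identification theorem on arbitrary state spaces. It yields characterizations with no side condition of HEU on finite spaces, and of HEU with a countably additive prior on any probability space, events being taken up to null sets. It also characterizes faithful HEU on every state space. I then show that a fully unrestricted theorem is impossible: for no cardinal $\theta$ can HEU be characterized by axioms that each refer to at most $\theta$ acts at a time.
\end{abstract}

\section{Introduction}

Voters overlook what being pivotal says about the state \citep{EV14}, and buyers overlook what a seller's silence says about quality \citep{JLM21}. In both cases a decision maker (DM) who is presented with a hypothesis $H\subseteq\W$ behaves as though she had been presented with a weaker one, $\pi(H)$. \citet{P21} builds a model of choice on this observation. His \emph{hypothetical expected utility} (HEU) maximizer has a prior $\mu$ and an interpretation $\pi$ that is \emph{coherent}:
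\[
H\subseteq\pi(H),\qquad \pi(\pi(H))=\pi(H),\qquad \pi(H\cup G)=\pi(H)\cup\pi(G).
\]
She ranks acts by their Choquet integrals with respect to $\mu\circ\pi$.

The main result of that paper, its Theorem 5, characterizes HEU and identifies its parameters under two restrictions. The state space is finite, and the representation must satisfy a condition that I call \emph{faithfulness}:
\begin{equation}\label{eq:faith}
\mu(\pi(H)\,\triangle\,\pi(G))=0\quad\text{implies}\quad\pi(H)=\pi(G).\tag{\textsc{f}}
\end{equation}
Both restrictions concern events of probability zero, which interfere with the recovery of $\pi$ from bets. Yet such events are common in applications: they arise with continuous signals, and with messages that are not sent in equilibrium.

This paper determines how far the restrictions can be removed. The main tool is a finer way of reading implications from bets, which asks whether an implication survives when its conclusion is broken into cases. One axiom about this relation, Conjunction, takes the place of Piermont's Modularity, Relevance and Inclusion/Exclusion. On a finite space, a Choquet preference is HEU if and only if it satisfies Conjunction. On an arbitrary space, one further axiom characterizes the HEU preferences whose interpretation can be read from bets outside a single null event (Theorem \ref{thm:rep}). From this I obtain a complete characterization of HEU with a countably additive prior on any probability space (Theorem \ref{thm:ca}).

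One would like to go on and characterize HEU on all subsets of an arbitrary space, with no qualification. Theorem \ref{thm:no} shows that this cannot be done. On every infinite space there are two Choquet preferences, only one of them HEU, that satisfy the same axioms about finitely many simple acts. On larger spaces the same is true of axioms about sequences of acts, or about families of any prescribed cardinality, and it remains true under continuity from below and countable additivity.

Section \ref{sec:ex} gives examples. Section \ref{sec:model} sets out the model, Section \ref{sec:ax} contains the representation theorems, and Section \ref{sec:no} the impossibility theorem. Related work is discussed in Section \ref{sec:lit}, and the proofs are collected in the appendix.

\section{Examples and Discussion of Results}\label{sec:ex}

\begin{example}[Full Disclosure]\label{ex:disc}
This is a small version of Piermont's disclosure game. A seller discloses low quality ($l$), discloses high quality ($h$), or keeps quiet ($q$). The buyer understands disclosures but learns nothing from silence, so $\pi(H)=H$ if $q\notin H$ and $\pi(H)=\W=\{l,h,q\}$ otherwise. She expects disclosure: $\mu(l)=\mu(h)=\frac12$.

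Adding $q$ to a bet on $\{l,h\}$ leaves its value at $1$. Adding $q$ to a bet on $\{l\}$, or on $\{h\}$, raises its value from $\frac12$ to $1$. The interpretation $\pi'$ of a faithful representation would therefore have $q\in\pi'(\{l,h\})$ but $q\notin\pi'(\{l\})\cup\pi'(\{h\})$, which contradicts coherence. So faithfulness has behavioral content even with three states.\footnote{A footnote in \citet{P21} asserts that \eqref{eq:faith} can be assumed without loss on finite spaces. The example shows that it cannot.}
\end{example}

The buyer's bets suggest that silence implies ``$l$ or $h$,'' but the implication disappears when the two cases are considered separately. Discarding implications of this kind recovers her true interpretation. On finite spaces this is the only repair needed. On infinite spaces there is a second difficulty.

\begin{example}[Too Few States]\label{ex:few}
Let $\W=\mathbb Q\cap(0,1)$. Let a bet on $H$ be worth $0$ if $H$ is empty, $\max H$ if $H$ is finite and nonempty, and $1$ if $H$ is infinite. Suppose these values were given by $\mu\circ\pi$. The set $C=\pi(\{\frac12\})$ is worth $\frac12$, so it is finite. For $q<\frac12$ the sets $\{q,\frac12\}$ and $\{\frac12\}$ have the same value, so $\mu(\pi(\{q\})\setminus C)=0$ and $q=\mu(\pi(\{q\})\cap C)$. This is impossible, because $C$ has only finitely many subsets.
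\end{example}

This preference satisfies Conjunction. It fails to be HEU because the states cannot carry the prior that the bets call for. The Anchoring axiom below asks for a set of states that can.

\section{An Observable Model}\label{sec:model}

\subsection{Notation}

I treat two settings together. In the \emph{exact} setting, $\W$ is any nonempty set and every subset is a hypothesis. In the \emph{almost sure} setting, $(\W,\Sigma,P)$ is a complete probability space, the hypotheses are the members of $\Sigma$, and hypotheses or acts that agree $P$-almost surely are identified. Arbitrary unions and intersections are then essential ones. The measure $P$ is the modeler's, and the DM's prior may have more null events than $P$ does. A finite or countable space belongs to both settings, by taking $P$ with full support. In either setting the hypotheses form a complete Boolean algebra.

An \emph{act} is a bounded measurable function $f:\W\to\mathbb R_+$, with payoffs in utils. It is \emph{simple} if it has finitely many values. Numbers stand for constant acts, the bet $b_H$ is the indicator of $H$, and $\s$ is a preference over acts. A \emph{capacity} is a monotone function $\nu$ on hypotheses with $\nu(\emptyset)=0$ and $\nu(\W)=1$. It is \emph{continuous from below} if $H_n\uparrow H$ implies $\nu(H_n)\to\nu(H)$. A \emph{prior} is a finitely additive capacity. A \emph{Choquet preference} is one represented by
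\[
V(f)=\int_0^\infty\nu(\{f\ge t\})\,\mathrm dt
\]
for a capacity $\nu$. The capacity is unique, since $b_H\sim\nu(H)$.

\subsection{Representation}

An \emph{HEU representation} of $\s$ is a pair $\rep$, consisting of a coherent interpretation and a prior, such that $\s$ is a Choquet preference with capacity $\nu=\mu\circ\pi$. Faithfulness is not part of the definition. Every representation satisfies
\begin{equation}\label{eq:basic}
\mu(H)\le\nu(H)=\nu(\pi(H)).
\end{equation}

\begin{remark}\label{rem:lift}
Every complete probability space has a \emph{lifting}: a Boolean homomorphism $\ell$ that selects a member of each equivalence class of events \citep{M58}. So in the almost sure setting, a coherent $\pi$ is induced by a map on $\Sigma$ that is coherent with no exceptional sets, namely $H\mapsto H\cup\ell(\pi(H))$.
\end{remark}

\subsection{Implication from Preference}

Following \citet{P21}, write $G\im H$ if $b_H\sim b_{G\cup H}$, and let
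\[
c(H)=\bigcup\{G\mid G\im H\}.
\]
Say that $G$ implies $H$ \emph{case by case}, written $G\cim H$, if whenever $H=H_1\cup\dots\cup H_n$ with $n\geq1$, one can write $G=G_1\cup\dots\cup G_n$ with $G_i\im H_i$ for each $i$. The corresponding refinement of $c$ is
\[
\pi^*(H)=\bigcap\{c(H_1)\cup\dots\cup c(H_n)\mid n\ge1,\ H=H_1\cup\dots\cup H_n\}.
\]
These objects depend only on $\s$. In Example \ref{ex:disc}, $\pi^*=\pi\neq c$.

Call a representation \emph{revealed} if there is a hypothesis $S$ with $\mu(S)=1$ such that $S\cap\pi(H)=S\cap\pi^*(H)$ for every $H$. This is weaker than faithfulness, and in the usual environments it holds automatically.

\begin{proposition}\label{prop:rev}
Let $\rep$ represent $\s$. Then $G\im H$ if and only if $\mu(\pi(G)\setminus\pi(H))=0$, and $\pi(H)\subseteq\pi^*(H)$ for all $H$. The representation is revealed if either
\begin{enumerate}[label=\textup{(\roman*)},nosep]
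\item it is faithful, in which case $\pi=\pi^*=c$; or
\item the setting is almost sure and $\mu$ is countably additive.
\end{enumerate}
In particular, every representation on a finite space is revealed.
\end{proposition}

\section{Axioms}\label{sec:ax}

The first axiom is also Piermont's starting point. Its foundations are due to \citet{S89}.

\begin{ax}{A1}{choquet}
$\s$ is a Choquet preference.
\end{ax}

\begin{ax}{A2}{conjunction}
Let $b_H\sim x$, $b_G\sim y$ and $b_{H\cup G}\sim z$. Then $x+y\s b_K+z$ for every $K$ such that $K\cim H$ and $K\cim G$, with indifference for at least one such $K$.
\end{ax}

In terms of the capacity, Conjunction reads
\begin{equation}\label{eq:conj}
\max\{\nu(K)\mid K\cim H,\ K\cim G\}=\nu(H)+\nu(G)-\nu(H\cup G).
\end{equation}
The right side is the amount that separate bets on $H$ and $G$ count twice. The axiom attributes this amount to a hypothesis that the DM takes to imply both. In Example \ref{ex:few} the value of a finite union is the largest value of its parts. Hence $K\cim H$ exactly when $\nu(K)\le\nu(H)$, and \eqref{eq:conj} holds.

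\begin{ax}{A3}{anchoring}
There is a hypothesis $S$, called an \emph{anchor}, such that for all $H$,
\[
b_{S\cap\pi^*(H)}\sim b_H\sim b_{H\cup(S\cap\pi^*(H))}.
\]
\end{ax}

An anchor can be thought of as the contingencies that the DM believes may occur. The axiom says that she treats each hypothesis as equivalent to the part of the anchor that she associates with it.

\begin{theorem}\label{thm:rep}
In either setting, $\s$ satisfies \textup{A1--A3} if and only if it has a revealed HEU representation. Every such representation satisfies $\mu\circ\pi^*=\nu$. Thus $\pi$ is identified outside a single $\mu$-null hypothesis, and $\mu$ is unique on the algebra generated by the image of $\pi^*$.
\end{theorem}

Anchoring can often be dropped. Two of Piermont's postulates on implication are relevant here. The relation $\im$ satisfies \emph{deduction} if $G_i\im H$ for all $i$ in an arbitrary index set implies $\bigcup_iG_i\im H$. It satisfies \emph{decomposition} if $F\im H\cup H'$ implies $F=G\cup G'$ for some $G\im H$ and $G'\im H'$.

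\begin{corollary}\label{cor:ded}
Let $\s$ satisfy \textup{A1}. Suppose that $\W$ is finite, or that $\im$ satisfies deduction, or that the setting is almost sure and $\nu$ is continuous from below. Then $\s$ has an HEU representation if and only if it satisfies \textup{A2}. In that case:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\pi^*$ is the largest interpretation that occurs in a representation;
\item every representation satisfies $\mu(\pi^*(H)\setminus\pi(H))=0$ for all $H$;
\item the priors that occur are exactly the extensions of one prior on the algebra generated by the image of $\pi^*$.
\end{enumerate}
\end{corollary}

The model as originally defined, with \eqref{eq:faith}, can now be characterized on every state space.

\begin{corollary}\label{cor:faith}
In either setting, $\s$ has a faithful HEU representation if and only if it satisfies \textup{A1--A2} and $\im$ satisfies deduction and decomposition. Among faithful representations, $\pi$ is unique and $\mu$ is unique on the algebra generated by its image.
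\end{corollary}

Countable additivity of the prior requires a continuous version of Anchoring. Its form is borrowed from the absolute continuity along chains of \citet{AS74}.

\begin{ax}{A3$'$}{continuous anchoring}
There is an anchor $S$ with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that, for all $H_1\subseteq G_1\subseteq\dots\subseteq H_n\subseteq G_n$,
\[
\sum_iP\big(S\cap(\pi^*(G_i)\setminus\pi^*(H_i))\big)<\delta
\quad\text{implies}\quad
\varepsilon+\sum_ib_{H_i}\s\sum_ib_{G_i}.
\]
\end{ax}

\begin{theorem}\label{thm:ca}
In the almost sure setting, $\s$ satisfies \textup{A1}, \textup{A2} and \textup{A3$'$} if and only if it has an HEU representation with a countably additive prior. All such representations are identified as in Theorem \ref{thm:rep}.
\end{theorem}

Theorem \ref{thm:ca} assumes no link between $\pi$ and $\mu$, and no continuity of $\pi$. It covers all countable spaces. It also covers the winner's curse with continuously distributed values, signals and rival bids, where $\pi(H)$ is the smallest hypothesis that contains $H$ and does not depend on the rival bids.

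\section{The Limits of Axiomatization}\label{sec:no}

This section works in the exact setting and asks whether some other axioms could characterize all HEU preferences, revealed or not. The question needs a definition of an axiom, and I use a generous one.

A \emph{basic statement} about a family of acts $(f_j)_{j\in J}$ is either a comparison $f_j\s f_k$, or an assertion
\[
(f_j(\w))_{j\in J}\in R\quad\text{for every }\w\in\W,
\]
where $R$ is any fixed subset of $\mathbb R_+^J$. Assertions of the second kind can say that an act is a given constant or a bet, or that it is a mixture, supremum or pointwise limit of others. A \emph{condition} is a sentence built from basic statements by negation, by conjunction and disjunction of arbitrary sets of formulas, and by universal and existential quantification over families of acts. For an infinite cardinal $\theta$, it is a \emph{$\theta$-condition} if each family has at most $\theta$ members. It is \emph{finitary} if each family is finite and the quantifiers range over simple acts. Conditions do not name particular states or events, so they are unaffected by relabeling.

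On simple acts, Savage's P1--P6, Piermont's axioms and A1--A3 are all finitary. (For A3, note that singletons are the minimal nonempty hypotheses, and that under A1, $\w\in c(H)$ if and only if $\{\w\}\im H$.) Continuity along sequences of acts or events is an $\aleph_0$-condition.

\begin{theorem}\label{thm:no}
In the exact setting:
\begin{enumerate}[label=\textup{(\alph*)}]
\item On every infinite $\W$ there are two Choquet preferences that satisfy the same finitary conditions, and exactly one of them has an HEU representation.
\item Let $\theta$ be an infinite cardinal. On every sufficiently large $\W$ there are two Choquet preferences, both continuous from below, that satisfy the same $\theta$-conditions. One has an HEU representation whose prior is countably additive on a $\sigma$-algebra containing the image of $\pi$. The other has no HEU representation at all.
\end{enumerate}
\end{theorem}

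By (a) and Corollary \ref{cor:ded}, finitary conditions single out HEU among the Choquet preferences on $\W$ if and only if $\W$ is finite. By (b), no set of conditions whatever characterizes HEU on all state spaces, since any set of conditions consists of $\theta$-conditions for some $\theta$. The same is true of HEU with a countably additive prior. Thus Theorem \ref{thm:rep} needs some qualification on the representation, and Theorem \ref{thm:ca} has no counterpart in the exact setting.

\section{Discussion and Related Literature}\label{sec:lit}

The closest work is \citet{P21}, from which I take the model, the relation $\im$, and the postulates of deduction and decomposition. Conjunction descends from the two-event case of his Inclusion/Exclusion axiom. The map $c$ is his revealed interpretation. It goes back to \citet{K79}, and closure operators of this kind are studied by \citet{CMY20} and \citet{HE22}. The step taken here is to pass from $c$, which need not preserve unions, to $\pi^*$, which does.

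\citet{PZ26} study revealed implication between the statements of an arbitrary language, and construct a subjective state space that represents it. An auxiliary space also appears in the upper probabilities of \citet{D67} and in the account of nonadditive beliefs of \citet{M97}. In HEU the prior and the interpretation must be defined on the given state space. That requirement is what fails in Example \ref{ex:few} and in Theorem \ref{thm:no}. \citet{KT26} identify interpretation operators from a different kind of data, choices from finite menus.

The use of model theory to study what axioms can express goes back to \citet{SS58}; see also \citet{CES14}. The proof of Theorem \ref{thm:no} uses the back-and-forth method of Fra\"iss\'e, Ehrenfeucht and \citet{K65}. Part (a) relies on the weak P-points of \citet{K80b}. Part (b) adapts the embedding behind Example G of \citet{B51}, a normal space that is not collectionwise normal. The theorem does not address axioms that refer to additional structure on $\W$, such as a given topology.

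\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:rev}]
The first claim follows from $\nu(G\cup H)-\nu(H)=\mu(\pi(G)\setminus\pi(H))$. In particular $G\subseteq\pi(H)$ implies $G\im H$. If moreover $H=\bigcup_{i\le n}H_i$, then $G=\bigcup_{i\le n}(G\cap\pi(H_i))$. Hence
\begin{equation}\label{eq:sub}
G\subseteq\pi(H)\quad\text{implies}\quad G\cim H.
\end{equation}
By the definitions, $G\cim H$ implies $G\subseteq\pi^*(H)$. So $\pi(H)\subseteq\pi^*(H)\subseteq c(H)$. It remains to find $S$ with $\mu(S)=1$ such that $G\im H$ implies $S\cap G\subseteq\pi(H)$, for then $S\cap c(H)\subseteq\pi(H)$.

In case (i), $G\im H$ gives $\pi(G\cup H)=\pi(H)$, so $S=\W$ works. In case (ii), let $S=\{\mathrm d\mu/\mathrm dP>0\}$. If $G\im H$ then $\mu(G\setminus\pi(H))=0$, so $S\cap(G\setminus\pi(H))$ is $P$-null.
\end{proof}

\begin{lemma}\label{lem:star}
Assume \textup{A1--A2}. Then:
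\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\nu(H\cap G)+\nu(H\cup G)\le\nu(H)+\nu(G)$;
\item $\im$ is transitive, and $G\im H$ and $G'\im H$ imply $G\cup G'\im H$;
\item $G\cim H$ implies $\pi^*(G)\subseteq\pi^*(H)$;
\item $H\subseteq\pi^*(H)\subseteq c(H)$ and $\pi^*(H\cup G)=\pi^*(H)\cup\pi^*(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G\subseteq H$ then $G\cim H$, using $G_i=G\cap H_i$. So (i) follows from \eqref{eq:conj} with $K=H\cap G$.

By (i) and monotonicity, $\nu(G\cup H')-\nu(H')\le\nu(G\cup H)-\nu(H)$ whenever $H\subseteq H'$. Thus $G\im H\subseteq H'$ implies $G\im H'$. Suppose $G\im H$, and either $F\im G$ or $F\im H$. Then $F\im G\cup H$, so $\nu(F\cup G\cup H)=\nu(G\cup H)=\nu(H)$. This gives both parts of (ii).

By transitivity, $G_i\im H_i$ implies $c(G_i)\subseteq c(H_i)$, which gives (iii). In particular $\pi^*$ is monotone. The inclusions in (iv) follow from $H_i\subseteq c(H_i)$ and from the case $n=1$. Finally, a finite cover of $H$ and one of $G$ together form a finite cover of $H\cup G$. The identity $\bigcap_{i,j}(A_i\cup B_j)=\bigcap_iA_i\cup\bigcap_jB_j$, valid in every complete Boolean algebra, then gives $\pi^*(H\cup G)\subseteq\pi^*(H)\cup\pi^*(G)$. Monotonicity gives the reverse inclusion.
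\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
\textbf{Necessity.} Let $\rep$ be any representation. A1 holds by definition. If $K\cim H$ and $K\cim G$, then $K\im H$ and $K\im G$, so by Proposition \ref{prop:rev},
\[
\nu(K)\le\mu(\pi(H)\cap\pi(G))=\nu(H)+\nu(G)-\nu(H\cup G).
\]
By \eqref{eq:sub} and \eqref{eq:basic}, $K=\pi(H)\cap\pi(G)$ attains the bound. So A2 holds. If the representation is revealed, with $S$ as in the definition, then
\[
\nu(H)=\mu(S\cap\pi(H))\le\nu(S\cap\pi(H))\le\nu\big(H\cup(S\cap\pi(H))\big)\le\nu(\pi(H))=\nu(H).
\]
Since $S\cap\pi(H)=S\cap\pi^*(H)$, $S$ is an anchor.

\textbf{Sufficiency.} Let $S$ be an anchor, and put
\[
s(H)=S\cap\pi^*(H),\qquad\pi(H)=H\cup s(H).
\]
By Lemma \ref{lem:star}(iv), $\pi$ preserves binary unions and $S\cap\pi(H)=s(H)$. By A3, $\pi(H)\im H$ for all $H$. Since $\pi$ preserves binary unions, it follows that $\pi(H)\cim H$. Lemma \ref{lem:star}(iii) now gives $s(\pi(H))\subseteq s(H)$, so $\pi$ is coherent.

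The same inclusion shows that $\pi(s(H))=s(H)$. Therefore the image of $s$ is
\[
\mathcal L=\{C\subseteq S\mid\pi(C)=C\},
\]
and $s(C)=C$ on $\mathcal L$. This family is closed under binary unions and intersections. It contains $S=s(\W)$, and $\nu(S)=1$ by A3.

Let $C,D\in\mathcal L$, and let $K$ attain the maximum in \eqref{eq:conj} for this pair. By Lemma \ref{lem:star}(iii), $s(K)\subseteq C\cap D$. By A3,
\[
\nu(C\cap D)\ge\nu(s(K))=\nu(K)=\nu(C)+\nu(D)-\nu(C\cup D).
\]
Lemma \ref{lem:star}(i) gives equality. That is, $\nu$ is modular on the lattice $\mathcal L\cup\{\emptyset\}$.

A monotone modular function on a sublattice of a Boolean algebra, with values $0$ and $1$ at the bottom and top of the algebra, extends to a finitely additive probability on the whole algebra \citep{S44,HT48}. Apply this to the algebra of sub-hypotheses of $S$, and give the complement of $S$ probability zero. The resulting prior satisfies $\mu(\pi(H))=\mu(s(H))=\nu(s(H))=\nu(H)$. The representation $\rep$ is revealed by construction.

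\textbf{Uniqueness.} In a revealed representation, $\mu(\pi^*(H))=\mu(\pi(H))=\nu(H)$. The image of $\pi^*$ is closed under binary unions. Inclusion--exclusion therefore determines $\mu$ on finite intersections of its members, and hence on the algebra they generate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ded}]
A2 was shown above to be necessary for any representation. Assume A2. Deduction holds in all three cases, by Lemma \ref{lem:star}(ii) and, in the third case, the fact that an essential union is the union of a countable subfamily. So $\nu(c(H))=\nu(H)$. By Lemma \ref{lem:star}(iv), $\nu(\pi^*(H))=\nu(H)$ and $\W$ is an anchor. The construction above then gives a representation with interpretation $\pi^*$, and (i) follows from Proposition \ref{prop:rev}. For any representation $\rep$,
\[
\nu(H)=\mu(\pi(H))\le\mu(\pi^*(H))\le\nu(\pi^*(H))=\nu(H).
\]
This gives (ii). It also shows that a prior occurs in a representation if and only if $\mu\circ\pi^*=\nu$, which gives (iii).
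\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faith}]
In a faithful representation, $G\im H$ if and only if $G\subseteq\pi(H)$, by the proof of Proposition \ref{prop:rev}. Deduction and decomposition follow. Conversely, under deduction Corollary \ref{cor:ded} gives a representation $\langle\pi^*,\mu\rangle$. Applying decomposition to $c(H\cup G)\im H\cup G$ shows that the monotone map $c$ preserves binary unions, so $\pi^*=c$. If $\mu(c(H)\triangle c(G))=0$, then $H\im G\im H$, and $c(H)=c(G)$ by transitivity. So the representation is faithful. Uniqueness follows from Proposition \ref{prop:rev}(i) and Theorem \ref{thm:rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ca}]
The Choquet integral is additive over bets on a chain. So the conclusion of A3$'$ says that $\sum_i(\nu(G_i)-\nu(H_i))\le\varepsilon$.

\textbf{Necessity.} By Proposition \ref{prop:rev} the representation is revealed, so Theorem \ref{thm:rep} applies and the associated $S$ is an anchor. The hypotheses $S\cap(\pi^*(G_i)\setminus\pi^*(H_i))$ are disjoint and have $\mu$-probability $\nu(G_i)-\nu(H_i)$. So A3$'$ follows from $\mu\ll P$.

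\textbf{Sufficiency.} Construct $\pi$, $\mu$ and $\mathcal L$ as in Theorem \ref{thm:rep}, using the anchor from A3$'$. Let $\mathcal A$ consist of the events $A\in\Sigma$ such that $A\cap S$ belongs, up to a null set, to the algebra on $S$ generated by $\mathcal L$. This is an algebra containing the $P$-null sets and the image of $\pi$.

Fix $\varepsilon$ and the corresponding $\delta$, and let $A\in\mathcal A$ have $P(A)<\delta$. Then $A\cap S$ is a Boolean combination of members of a finite sublattice of $\mathcal L$ that contains $s(\emptyset)$ and $S$. Let $s(\emptyset)=C_0\subset\dots\subset C_n=S$ be a maximal chain in this sublattice. No member $C$ of the sublattice splits $C_i\setminus C_{i-1}$, since otherwise $C_{i-1}\cup(C\cap C_i)$ would extend the chain. So $(A\cap S)\setminus C_0$ is a union of some of these differences. Apply A3$'$ to the corresponding pairs $(C_{i-1},C_i)$. Since $s(C_i)=C_i$, $\mu(C_i)=\nu(C_i)$ and $\mu(C_0)=0$, we get $\mu(A)\le\varepsilon$.

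Hence $\mu$ is countably additive on $\mathcal A$, and it extends to a measure on $\sigma(\mathcal A)$ that vanishes on $P$-null sets. The Radon--Nikodym density of this measure defines a countably additive prior on $\Sigma$, which agrees with $\mu$ on the image of $\pi$.
\end{proof}

Both parts of Theorem \ref{thm:no} use the following back-and-forth lemma.

\begin{lemma}\label{lem:bf}
Let $\rho$ be an infinite cardinal, and let $\nu$ and $\nu'$ be capacities on $E\sqcup X$ and $E\sqcup X'$. Suppose a relation $\approx$ between subsets of $X$ and subsets of $X'$ has $X\approx X'$ and $\emptyset\approx\emptyset$, and satisfies the following.
\begin{enumerate}[label=\textup{(B\arabic*)},nosep]
\item If $A\approx A'$, then $A$ is empty exactly when $A'$ is, and $\nu(F\cup A)=\nu'(F\cup A')$ for all $F\subseteq E$.
\item If $(A_j)$ and $(A'_j)$ are disjoint families of fewer than $\rho$ sets with $A_j\approx A_j'$, then $\bigcup_jA_j\approx\bigcup_jA'_j$.
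\item If $A\approx A'$, then for each partition of either set into fewer than $\rho$ cells there is a partition of the other with corresponding cells related.
\end{enumerate}
Then the two Choquet preferences satisfy the same finitary conditions. If $2^\theta<\rho$, they also satisfy the same $\theta$-conditions.
\end{lemma}

\begin{proof}
Every family of acts under consideration takes fewer than $\rho$ vectors of values. Call families $(f_j)$ and $(f_j')$ on the two spaces \emph{matched} if they agree on $E$ and, for every vector $v$,
\[
\{x\in X\mid(f_j(x))_j=v\}\approx\{x\in X'\mid(f'_j(x))_j=v\}.
\]
By (B2), corresponding subfamilies of matched families are matched. By (B1) and (B2), matched families take the same vectors of values, and $\nu(\{f_j\ge t\})=\nu'(\{f_j'\ge t\})$ for all $j$ and $t$. So they satisfy the same basic statements.

Suppose one of two matched families is enlarged. The new acts partition each of the sets displayed above, on their side, into fewer than $\rho$ cells. Transfer these partitions by (B3), and define new acts on the other side by copying the values on $E$ and on each cell. These acts have the same ranges as the originals, and the enlarged families are matched. By induction on formulas, matched families satisfy the same formulas. The empty families are matched, which proves the lemma.
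\end{proof}

A \emph{probability algebra} is a $\sigma$-complete Boolean algebra with a strictly positive, countably additive probability $m$. It is complete, and every join in it is the join of a countable subfamily. The capacities below have the form $\nu=m\circ h$, where $h$ maps hypotheses into a probability algebra and takes finite unions to joins. By \eqref{eq:basic} and strict positivity, any HEU representation of such a capacity satisfies
\begin{equation}\label{eq:h}
h(\pi(H))=h(H).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:no}(a)]
\textbf{Construction.} By \citet{K80b}, there is a nonprincipal ultrafilter $\U$ on $\mathbb N$ that is a \emph{weak P-point}: given countably many other nonprincipal ultrafilters, some set outside $\U$ belongs to all of them. Let $I_k$ be the set of functions $\{0,1\}^k\to\{0,1\}$, let $N=\bigsqcup_kI_k$, and for $A\subseteq N$ put
\[
d_k(A)=|A\cap I_k|/|I_k|,\qquad d(A)=\lim_{k\to\U}d_k(A).
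\]
The finitely additive probability $d$ has the following property.
\begin{itemize}
\item[($*$)] If $A_1\subseteq A_2\subseteq\cdots$ and $t=\lim_jd(A_j)$, there is $A$ with $d(A)=t$ such that $\{k\mid A_j\cap I_k\subseteq A\}\in\U$ for each $j$.
\end{itemize}
Indeed, let $j(k)$ be the largest $j\le k$ with $d_k(A_j)<t+1/j$. Set $A\cap I_k=A_{j(k)}\cap I_k$, or $A\cap I_k=\emptyset$ if there is no such $j$. For each $j$ we have $\{k\mid j(k)\ge j\}\in\U$, which gives ($*$).

By ($*$), the quotient $\A$ of $2^N$ by the $d$-null sets is a probability algebra. Write $[A]$ for the class of $A$. The cardinality of $\A$ is at most $\mathfrak c=2^{\aleph_0}$. The sets $\bigcup_k\{\phi\in I_k\mid\phi(x_1,\dots,x_k)=1\}$, for $x\in\{0,1\}^{\mathbb N}$, are $\mathfrak c$ independent events of probability $\frac12$. Let $r_x$ be the associated orthonormal $\pm1$-valued functions. For $0\neq a\in\A$, the subspace of $L^2(\A)$ supported on $a$ has no dense set of size below $\mathfrak c$. Otherwise, by Bessel's inequality, some $r_x$ would be orthogonal to the whole subspace, which contains $r_x1_a$. So $\A$ is homogeneous of Maharam type $\mathfrak c$.

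By \citet{M42}, such an algebra is isomorphic, with its measure, to the measure algebra of $\mathfrak c$ independent fair coins. For each set $J$ of these coins, let $\sigma_J$ be the measure-preserving involution of $\A$ that turns over the coins in $J$. Place two disjoint copies $N_1,N_2$ of $N$ in $\W$, and define
\[
h_J(H)=[H\cap N_1]\vee\sigma_J[H\cap N_2],\qquad\nu_J=d\circ h_J.
\]
The capacity $\nu_\emptyset$ is HEU: let $\mu(H)=d(H\cap N_1)$, and let $\pi$ add to $H$ the other copy of each point of $H\cap(N_1\cup N_2)$.

\textbf{Equivalence.} Apply Lemma \ref{lem:bf} to $\nu_\emptyset$ and $\nu_J$, with $\rho=\aleph_0$ and $X=X'=N_2$. Let $A\approx A'$ if $|A|=|A'|$ and $[A]=\sigma_J[A']$. This relation is symmetric, and only (B3) needs proof. Let $(A_j)$ be a finite partition of $A$. If $A$ is null, transfer the partition by a bijection. Otherwise $A'$ contains an infinite null set, obtained by taking one point from each $I_k$ that it meets. From this set take disjoint pieces of size $|A_j|$, one for each null cell $A_j$. Divide the rest of $A'$ into pieces of class $\sigma_J[A_j]$, one for each remaining cell. The remaining cells and their pieces are all countably infinite, so (B3) holds.

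\textbf{Some $\nu_J$ is not HEU.} Suppose $\nu_J=\mu\circ\pi$. I claim that there are a non-null $Z\subseteq N$ and a function $f:Z\to N$ such that
\begin{equation}\label{eq:point}
[f^{-1}(B)]\le\sigma_J[B]\quad\text{for all }B\subseteq N.
\end{equation}
By \eqref{eq:basic}, $\mu(N_1\cup N_2)=1$. Choose a copy $N_i$ with $\mu(N_i)>0$, and let $N_j$ be the other. Since $\mu(\pi(N_j))=1$ and $\mu(\pi(\emptyset))=0$, the set $Z_0=(N_i\cap\pi(N_j))\setminus\pi(\emptyset)$ has $d(Z_0)\ge\mu(Z_0)>0$. For $z\in Z_0$, the family $\{B\subseteq N_j\mid z\notin\pi(B)\}$ is a proper ideal. Choose an ultrafilter $u_z$ on $N_j$ disjoint from it, so that $B\in u_z$ implies $z\in\pi(B)$. Then
\begin{equation}\label{eq:uz}
d(\{z\in Z_0\mid B\in u_z\})\le\nu_J(\pi(B))=d(B).
\end{equation}

Let $v_z$ be the image of $u_z$ under the finite-to-one map that sends $I_k$ to $k$. If $u_z$ is nonprincipal, so is $v_z$. Consider first those $z$ for which $v_z$ is nonprincipal and differs from $\U$. Some $K\notin\U$ belongs to all these $v_z$. By \eqref{eq:uz} with the null set $B=\bigcup_{k\in K}I_k$, these $z$ form a null set.

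Consider next those $z$ with $v_z=\U$, and let $\varepsilon>0$. Since $N$ has finite partitions into sets of arbitrarily small probability, we can choose $B_z\in u_z$ with $\sum_zd(B_z)\le\varepsilon$. Applying ($*$) to the finite unions of the $B_z$ gives a set $B$ with $d(B)\le\varepsilon$ that belongs to all these $u_z$. By \eqref{eq:uz}, these $z$ also form a null set.

So the set $Z$ of those $z$ for which $u_z$ is principal is non-null. Let $f(z)$ be the point that generates $u_z$. Then $f^{-1}(B)\subseteq\pi(B)$, so $h_J(f^{-1}(B))\le h_J(B)$ by \eqref{eq:h}. As $\sigma_J$ is an involution, this is \eqref{eq:point} for either choice of $i$.

One pair $(Z,f)$ cannot satisfy \eqref{eq:point} for two different sets $J$ and $J'$. To see this, let $B$ represent the event that a given coin in $J\triangle J'$ lands heads. Then $\sigma_J[B]\wedge\sigma_{J'}[B]=0$, and likewise for $N\setminus B$, so $Z$ would be null. There are $\mathfrak c$ pairs $(Z,f)$ and $2^{\mathfrak c}$ sets $J$. Hence some $\nu_J$ is not HEU.
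\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}(b)]
\textbf{Construction.} Put $\rho=(2^\theta)^+$, $\kappa=\rho^+$ and $\lambda=(2^\rho)^+$. These are regular uncountable cardinals. Let $(\A,m)$ be the measure algebra of independent fair coins indexed by the ordinals below $\lambda$. For $J\subseteq\lambda$, identify the measure algebra of the completed product measure on $\{0,1\}^J$ with the subalgebra $\A_J$ of events that depend only on the coins in $J$. The \emph{hull} of a subset of $\{0,1\}^J$ is the least class in $\A_J$ of a measurable superset. Taking hulls sends countable unions to joins.

For $1\le\xi<\lambda$, form disjoint \emph{blocks}
\[
W_\xi=\{0,1\}^{[0,\xi]},\qquad E_\xi=\{0,1\}^{[1,\xi]}.
\]
Thus a state in $W_\xi$ records all coins up to $\xi$, and a state in $E_\xi$ records the same coins except coin $0$. Let $W=\bigsqcup_\xi W_\xi$, and let $E$ consist of the blocks $E_\xi$ together with any number of dummy states. For $T\subseteq E\sqcup W$, let $h_0(T)$ be the join of the hulls of the intersections of $T$ with the blocks.

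I use two pairs $(Y,\gamma)$, each consisting of a set $Y$ and a map $\gamma:2^Y\to2^W$ with the following properties.
\begin{enumerate}[label=(G\arabic*),nosep]
\item $\gamma(\emptyset)=\emptyset$, $\gamma(Y)=W$, and $\gamma$ preserves unions of fewer than $\rho$ sets.
\item For each $T\subseteq W$ there is $O_T\subseteq Y$ such that $\gamma(B\cap O_T)=\gamma(B)\cap T$ and $\gamma(B\setminus O_T)=\gamma(B)\setminus T$ for all $B\subseteq Y$.
\end{enumerate}
The first pair is $Y=W$, with $\gamma$ the identity and $O_T=T$.

For the second, let $Y'$ be the set of functions $2^W\to\{0,1\}$. Give it the topology whose basic open sets fix fewer than $\rho$ coordinates. Every disjoint family of nonempty open sets has size at most $2^{<\rho}$ \citep[Lemma VII.6.10]{K80a}, and hence less than $\lambda$. Define $e:W\to Y'$ by $e(w)(T)=1$ if and only if $w\in T$, and let
\[
\gamma'(B)=\{w\mid e(w)\in\cl\inte\cl B\}.
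\]
Equivalently, $w\notin\gamma'(B)$ when $B$ is nowhere dense in some neighborhood of $e(w)$. By regularity of $\rho$, an intersection of fewer than $\rho$ open sets is open. A union of fewer than $\rho$ nowhere dense sets is nowhere dense: shrink a basic open set so as to avoid them one at a time, taking intersections at limit stages. These two facts give (G1). The clopen sets $O_T=\{y\mid y(T)=1\}$ give (G2).

For the first pair, let $X=Y\times\kappa$. For $A\subseteq X$, let $A^\flat$ be the set of $y$ over which $A$ has $\kappa$ points, and let $g(A)=\gamma(A^\flat)$. Then $g$ preserves unions of fewer than $\rho$ sets. For $H\subseteq E\sqcup X$ define
\[
\widetilde H=(H\cap E)\cup g(H\cap X),\qquad h(H)=h_0(\widetilde H),\qquad\nu=m\circ h.
\]
Define $X'$, $g'$, $h'$ and $\nu'$ in the same way from the second pair. The maps $h$ and $h'$ send countable unions to joins, so $\nu$ and $\nu'$ are capacities that are continuous from below. By the choice of dummy states, both spaces can be given any sufficiently large common cardinality.

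\textbf{Equivalence.} Let $A\approx A'$ if $g(A)=g'(A')$ and $\min(|A|,\rho)=\min(|A'|,\rho)$. Among the hypotheses of Lemma \ref{lem:bf}, only (B3) needs proof. The argument uses only (G1) and (G2), so it suffices to treat a partition $(A_j)$ of $A$. Write $T_j=g(A_j)$ and $n_j=\min(|A_j|,\rho)$.

Suppose $g(A)=\emptyset$. If $|A|<\rho$, transfer the partition by a bijection. Otherwise $n_{j_0}=\rho$ for some $j_0$, by regularity. Choose disjoint sets $A'_j\subseteq A'$ of sizes $n_j$, and add the remaining points to $A'_{j_0}$.

Suppose $g(A)\neq\emptyset$, so that $|A'|\ge\kappa$. For the indices with $T_j=\emptyset$, choose disjoint $A_j'\subseteq A'$ of sizes $n_j$. These sets have $g'(A_j')=\emptyset$. They use at most $\rho$ points in total, so the remainder $R$ has $R^\flat=(A')^\flat$. Let $J$ be the set of the other indices. For each $y\in R^\flat\cap\bigcup_{j\in J}O_{T_j}$, divide the points of $R$ over $y$ into pieces of size $\kappa$, one for each $j\in J$ with $y\in O_{T_j}$. Let $A'_j$ be the union of the pieces assigned to $j$. By (G2),
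\[
g'(A'_j)=\gamma'(R^\flat\cap O_{T_j})=T_j.
\]
The set $L$ of unassigned points has $L^\flat\subseteq R^\flat\setminus O_{T_j}$ for every $j\in J$. Hence $g'(L)\subseteq g'(A')\setminus\bigcup_jT_j=\emptyset$, and $L$ can be added to any one $A_j'$ with $j\in J$. For $j\in J$, both $A_j$ and $A_j'$ have at least $\kappa$ points. This proves (B3), so the two preferences satisfy the same $\theta$-conditions.

\textbf{The capacity $\nu$ is HEU.} Let $k_\xi(H)$ be the hull of $\widetilde H\cap W_\xi$. The map $k_\xi$ sends countable unions to joins and the whole space to $1$. Let $\Sigma$ consist of the sets $M$ for which there is $a(M)\in\A$ such that
\[
k_\xi(M)=a(M)\quad\text{and}\quad k_\xi(M^c)=\neg a(M)\qquad\text{for all large }\xi.
\]
This family is closed under complements. Let $M=\bigcup_nM_n$ with each $M_n\in\Sigma$, and put $a=\bigvee_na(M_n)$. Since $\lambda$ has uncountable cofinality, for all large $\xi$ we have $k_\xi(M)=a$ and $k_\xi(M^c)\le\neg a$. The last inequality is an equality because $k_\xi(M)\vee k_\xi(M^c)=1$. So $\Sigma$ is a $\sigma$-algebra, and $M\mapsto a(M)$ preserves complements and countable joins. Thus $\mu(M)=m(a(M))$ is a countably additive probability on $\Sigma$. Extend it to a prior on all subsets.

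Let $a_\xi(H)\in\A_{[0,\xi]}$ be the join of the hulls of $\widetilde H\cap E_\eta$ and $\widetilde H\cap W_\eta$ over $\eta\le\xi$. Choose a lifting $\ell_\xi$ on each $W_\xi$, as in Remark \ref{rem:lift}, and define
\[
\pi(H)=H\cup\bigcup_\xi\big(\ell_\xi(a_\xi(H))\times\kappa\big).
\]
Then $H\subseteq\pi(H)$, the map $\pi$ preserves binary unions, and
\[
\pi(H)\cap E=H\cap E,\qquad k_\xi(\pi(H))=a_\xi(H),\qquad k_\xi(\pi(H)^c)=\neg a_\xi(H).
\]
It follows that $a_\xi(\pi(H))=a_\xi(H)$, so $\pi$ is coherent. Finally, $h(H)$ is the join of countably many of the hulls that define it, so $a_\xi(H)=h(H)$ for all large $\xi$. Hence $\pi(H)\in\Sigma$ and $\mu(\pi(H))=\nu(H)$.

\textbf{The capacity $\nu'$ is not HEU.} Suppose that $\nu'=\mu\circ\pi$ for some prior $\mu$ and coherent $\pi$. Say that $H$ \emph{settles} coin $\eta$ if $H=H_0\cup H_1$, where $h'(H_i)$ lies below the event that coin $\eta$ shows $i$. By coherence and \eqref{eq:h}, if $H$ settles a coin then so does $\pi(H)$. Moreover, if $H$ settles coin $\eta$, then $\widetilde H$ meets every block that does not record $\eta$ in a set of hull $0$. This is because an event that is independent of a fair coin, and lies below one of its outcomes, is null.

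By (G2) with $T=\{w\in W\mid w(0)=1\}$, the set $X'$ settles coin $0$. No block $E_\xi$ records this coin, so $\nu'(\pi(X')\cap E)=0$. Since $\mu(\pi(X'))=\nu'(X')=1$, it follows from \eqref{eq:basic} that $\mu(X')=1$.

For $1\le\eta<\lambda$, let
\[
F_\eta=\bigcup_{\xi\ge\eta}E_\xi,\qquad A_\eta=\pi(F_\eta)\cap X'.
\]
Since $\nu'(F_\eta)=1$, we have $\mu(A_\eta)=1$ and hence $\nu'(A_\eta)=1$. The set $F_\eta$ settles coin $\eta$. Therefore
\begin{equation}\label{eq:chain}
h_0(g'(A_\eta))=1,\qquad\text{and}\qquad g'(A_\eta)\cap W_\xi\text{ has hull }0\text{ for all }\xi<\eta.
\end{equation}

The open sets $U_\eta=\inte\cl A_\eta^\flat$ decrease with $\eta$. Suppose their closures were not eventually constant. By regularity of $\lambda$, the closures would decrease strictly along a subsequence $(\eta_i)_{i<\lambda}$. The sets $U_{\eta_i}\setminus\cl U_{\eta_{i+1}}$ would then be $\lambda$ disjoint nonempty open subsets of $Y'$, which is impossible. So $g'(A_\eta)$ equals one fixed set $T\subseteq W$ for all large $\eta$. The first part of \eqref{eq:chain} gives $h_0(T)=1$ and the second gives $h_0(T)=0$, a contradiction.
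\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Aumann and Shapley(1974)]{AS74}
Aumann, R. J. and L. S. Shapley (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.

\bibitem[Bing(1951)]{B51}
Bing, R. H. (1951). Metrization of topological spaces. \emph{Canadian Journal of Mathematics} 3, 175--186.

\bibitem[Chambers et al.(2014)]{CES14}
Chambers, C. P., F. Echenique and E. Shmaya (2014). The axiomatic structure of empirical content. \emph{American Economic Review} 104, 2303--2319.

\bibitem[Chambers et al.(2020)]{CMY20}
Chambers, C. P., A. D. Miller and M. B. Yenmez (2020). Closure and preferences. \emph{Journal of Mathematical Economics} 88, 161--166.

\bibitem[Dempster(1967)]{D67}
Dempster, A. P. (1967). Upper and lower probabilities induced by a multivalued mapping. \emph{Annals of Mathematical Statistics} 38, 325--339.

\bibitem[Esponda and Vespa(2014)]{EV14}
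Esponda, I. and E. Vespa (2014). Hypothetical thinking and information extraction in the laboratory. \emph{American Economic Journal: Microeconomics} 6(4), 180--202.

\bibitem[Hamze Bajgiran and Echenique(2022)]{HE22}
Hamze Bajgiran, H. and F. Echenique (2022). Closure operators: Complexity and applications to classification and decision-making. arXiv:2202.05339.

\bibitem[Horn and Tarski(1948)]{HT48}
Horn, A. and A. Tarski (1948). Measures in Boolean algebras. \emph{Transactions of the American Mathematical Society} 64, 467--497.

\bibitem[Jin et al.(2021)]{JLM21}
Jin, G. Z., M. Luca and D. Martin (2021). Is no news (perceived as) bad news? An experimental investigation of information disclosure. \emph{American Economic Journal: Microeconomics} 13(2), 141--173.

\bibitem[Karp(1965)]{K65}
Karp, C. R. (1965). Finite-quantifier equivalence. In \emph{The Theory of Models}, 407--412. North-Holland.

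\bibitem[Kops and Tsakas(2026)]{KT26}
Kops, C. and E. Tsakas (2026). Choice via AI. arXiv:2602.04526.

\bibitem[Kreps(1979)]{K79}
Kreps, D. M. (1979). A representation theorem for ``preference for flexibility.'' \emph{Econometrica} 47, 565--577.

\bibitem[Kunen(1980a)]{K80a}
Kunen, K. (1980a). \emph{Set Theory: An Introduction to Independence Proofs}. North-Holland.

\bibitem[Kunen(1980b)]{K80b}
Kunen, K. (1980b). Weak P-points in $\mathbb N^*$. \emph{Colloquia Mathematica Societatis J\'anos Bolyai} 23, 741--749.

\bibitem[Maharam(1942)]{M42}
Maharam, D. (1942). On homogeneous measure algebras. \emph{Proceedings of the National Academy of Sciences} 28, 108--111.

\bibitem[Maharam(1958)]{M58}
Maharam, D. (1958). On a theorem of von Neumann. \emph{Proceedings of the American Mathematical Society} 9, 987--994.

\bibitem[Mukerji(1997)]{M97}
Mukerji, S. (1997). Understanding the nonadditive probability decision model. \emph{Economic Theory} 9, 23--46.

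\bibitem[Piermont(2021)]{P21}
Piermont, E. (2021). Hypothetical expected utility. arXiv:2106.15979.

\bibitem[Piermont and Zuazo-Garin(2026)]{PZ26}
Piermont, E. and P. Zuazo-Garin (2026). Failures of contingent thinking. arXiv:2007.07703, version of January 2026.

\bibitem[Schmeidler(1989)]{S89}
Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica} 57, 571--587.

\bibitem[Scott and Suppes(1958)]{SS58}
Scott, D. and P. Suppes (1958). Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic} 23, 113--128.

\bibitem[Smiley(1944)]{S44}
Smiley, M. F. (1944). An extension of metric distributive lattices with an application in general analysis. \emph{Transactions of the American Mathematical Society} 56, 435--447.

\end{thebibliography}

\end{document}
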